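# Non-existence of universal abelian groups in singular cardinals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let λ be singular and μ < λ < μ^ℵ₀. The known proofs that there is no universal reduced torsion free abelian group of cardinality λ assume an upper bound on pseudopowers. We prove it with no such bound, provided the pseudopowers of large cofinality are represented modulo the bounded ideal, or modulo any ideals with small bases. The tool is a dichotomy which turns a failure of the revised GCH into a small family of hash functions. A second sufficient condition involves only the covering of countable sets. We do not obtain the result in ZFC alone.

## §0 Introduction

Let 𝔎^rtf_λ be the class of reduced torsion free abelian groups of cardinality λ. A member is *universal* if all members embed into it. In the division of cardinals made in [Sh:622], the following is known.

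- **Cases 0, 2** (λ < 2^ℵ₀): there is no universal member [Sh:622].
- **Cases 1, 6** (χ^ℵ₀ ≤ λ for all χ < λ): there is one [Sh:820, 1.2].
- **Case 3** (2^ℵ₀ + μ⁺ < λ = cf λ < μ^ℵ₀): there is none [Sh:622, 1.6].
- **Case 5** (λ = μ⁺, cf μ = ℵ₀): [Sh:622] expects consistency results. We do not treat this case.

Our subject is **Case 4**, where λ is singular and μ < λ < μ^ℵ₀. The club guessing method of Kojman and Shelah [KjSh:455] applies here when the revised power λ^[σ] is below μ^ℵ₀ for some regular σ ∈ (μ⁺, λ). See [Sh:552, §8], [Sh:622, §3] and [Sh:820, 1.1]. The revised GCH theorem [Sh:460] does not supply such a σ, because no strong limit cardinal lies in (μ, λ].

Let ν be singular of uncountable cofinality σ. A *representation at ν* is a pair (𝔞, J) such that:

- 𝔞 is a cofinal subset of ν consisting of σ regular cardinals;
- J is a σ-complete ideal on 𝔞 containing the bounded sets;
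- ∏𝔞/J has a true cofinality.

The supremum of these true cofinalities is pp_{Γ(σ⁺,σ)}(ν). Call ν **λ-exceptional** if the supremum drops when only ideals with a base of size ≤ λ are allowed.

The bounded ideal has a base of size σ. So ν ≤ λ is not λ-exceptional if this pseudopower is computed by the bounded ideal. Shelah proved that it is so computed when ν is eventually closed under pp_σ ([Sh:g, VIII, 1.6], see also [Ei1]).

**Main Theorem.** *Let λ be singular and μ < λ < μ^ℵ₀. Assume that for some infinite κ < λ one of the following holds.*

*(A) No singular ν ≤ λ of cofinality > κ is λ-exceptional.*

*(B) cov(ρ, κ⁺, ℵ₁, 2) ≤ λ for every ρ < λ.*

*Then 𝔎^rtf_λ has no universal member. In cardinality λ there is also no separable abelian p-group universal for pure embeddings, and no universal tree with ω+1 levels.*

Condition (A) concerns only how pseudopowers are represented, and lets all of them be as large as possible. Condition (B) mentions only countable sets, whereas the earlier condition concerns sets of size above μ⁺.

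In §1 we reduce the problem to a combinatorial property. In §2 we prove that (A) implies either an instance of the revised GCH, or the existence of λ maps from λ to θ such that every set of size θ is mapped injectively by one of them. Either alternative suffices. Kurepa-like families, which are an obstacle to the revised GCH in [Sh:513, 1.8], thus become useful. Condition (B) is treated in §3, where we also say what is missing for a ZFC result.

**Notation.** cov(ρ, κ, θ, σ) is the least size of a family of subsets of ρ, each of size < κ, such that every subset of ρ of size < θ is covered by fewer than σ of them. We put ρ^[σ] = cov(ρ, σ⁺, σ⁺, σ). For σ ≤ cf ν ≤ θ < ν, the pseudopower pp_{Γ(θ⁺,σ)}(ν) is defined as above, with |𝔞| ≤ θ and J σ-complete. A *base* of an ideal is a subfamily cofinal under inclusion. For a model N we write Ch_N(ξ) = sup(N ∩ ξ). We may and do assume that μ is infinite.

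## §1 Non-existence of universals from covering or hashing

In this section θ is regular and ℵ₀ < θ < λ.

**1.1 Definition.**

1) For ρ ≤ λ, Hash_λ(ρ, θ) means: there are at most λ maps from ρ to θ such that each subset of ρ of size ≤ θ is mapped injectively by one of them.

2) Pr(λ, θ) means: for every family 𝒫 of at most λ countable subsets of λ, there is a set ℋ of at most λ maps from λ to θ with the following property. Each subfamily of 𝒫 of size ≤ θ splits into fewer than θ parts, and on the union of each part some h ∈ ℋ is one-to-one.

**1.2 Fact.** *Each of Hash_λ(λ, θ) and λ^[θ] ≤ λ implies Pr(λ, θ).*

*Proof.* The first is immediate. The second gives at most λ subfamilies of 𝒫 of size ≤ θ such that every subfamily of size ≤ θ is covered by fewer than θ of them. For each of them choose a map which is one-to-one on its union. □

**1.3 Definition.** Let μ⁺⁺ < θ. By club guessing on the ordinals of cofinality μ⁺ [Sh:g, III, §2], fix increasing functions c_δ : μ → θ, for δ < θ, such that every club of θ includes the range of one of them. For strictly increasing A : ω → μ let η^A_δ = c_δ ∘ A.

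A set P of ω-sequences *realizes* A if there are y_δ ∈ P, for δ < θ, such that for all δ, δ′ and n,

  y_δ(n) = y_δ′(n) ⇔ η^A_δ↾(n+1) = η^A_δ′↾(n+1).

The next claim is a form of the invariant argument of [KjSh:455].

**1.4 Claim.** *If μ⁺⁺ < θ, Pr(λ, θ) holds and |P| ≤ λ, then P realizes at most λ sequences A.*

*Proof.* We may assume that the members of P take values in λ. Let ℋ witness Pr(λ, θ) for the family of their ranges.

Suppose ⟨y_δ : δ < θ⟩ realizes A. Split θ into fewer than θ sets S such that for each S some h ∈ ℋ is one-to-one on ⋃_{δ∈S} ran y_δ. Fewer than θ clubs have a club intersection. So for one of these sets S, every club includes ran c_δ for some δ ∈ S. Fix this S and its h.

The formula g_n(η^A_δ↾(n+1)) = h(y_δ(n)), for δ ∈ S, defines a partial injection g_n from ⁿ⁺¹θ to θ. Let E be a club of ordinals γ such that for all n and all s ∈ dom g_n,

  g_n(s) < γ ⇔ ran s ⊆ γ.

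Choose δ ∈ S with ran c_δ ⊆ E. The largest entry of η^A_δ↾(n+1) is c_δ(A(n)). Hence for all n,

  c_δ(A(n)) ≤ h(y_δ(n)) < c_δ(A(n)+1).

So A is determined by the triple (δ, h, y_δ), and there are at most λ triples. □

**1.5 Claim.** *If μ⁺⁺ < θ < λ < μ^ℵ₀ and Pr(λ, θ) holds, then the conclusions of the Main Theorem hold.*

*Proof.* There are μ^ℵ₀ > λ sequences A. In each class we attach to A a member of size at most θ, and to each G of size λ a set P of at most λ sequences. We show that an embedding of that member into G makes P realize A. Each such member extends (purely, for groups) to one of size λ, so 1.4 finishes the proof.

*Torsion free groups.* We use infinitely many primes, as in [Sh:622, 1.6]. Let ⟨p_n : n < ω⟩ list the primes. Let B_n be the free ℤ_(p_n)-module with basis {x_s : s ∈ ⁿ⁺¹θ}. Let H_A be the pure subgroup of ∏_n B_n generated by ⊕_n B_n and the elements

  z_δ = ⟨x_{η^A_δ↾(n+1)} : n < ω⟩, for δ < θ.

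It is reduced and torsion free.

For G ∈ 𝔎^rtf_λ put G_n = ⋂_k p_n^k G and P = {⟨g + G_n : n < ω⟩ : g ∈ G}. Suppose φ embeds H_A into G. The n-th coordinate of z_δ − x_{η^A_δ↾(n+1)} is zero, so this element is divisible in H_A by all powers of p_n. Thus

  φ(z_δ) + G_n = φ(x_{η^A_δ↾(n+1)}) + G_n.

If s ≠ t are in ⁿ⁺¹θ, then φ(x_s − x_t) is non-zero and is divisible by all powers of all primes other than p_n. Since G is reduced, it is not in G_n. So the sequences given by the elements φ(z_δ) realize A.

*p-groups.* Let x_s have order p^{n+1} for s ∈ ⁿ⁺¹θ. In the torsion completion of ⊕_s ⟨x_s⟩ put z_δ = Σ_n pⁿ x_{η^A_δ↾(n+1)}. Let H_A be a pure subgroup of size θ containing all the z_δ. Then p^{n+1} divides z_δ − z_δ′ exactly when η^A_δ↾(n+1) = η^A_δ′↾(n+1). Pure embeddings preserve this, so take P = {⟨g + p^{n+1}G : n < ω⟩ : g ∈ G}.

*Trees.* Use the tree consisting of the η^A_δ and their initial segments. Let P consist of the sequences of predecessors, from level 1 on, of the nodes of G at level ω. □

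## §2 The revised GCH or a hash family

We first collect the results of Shelah which we use. A set 𝔞 of regular cardinals is *progressive* if |𝔞| < min 𝔞. A model N ≺ (H(Ω), ∈) is *τ-presentable* if |N| = τ, τ+1 ⊆ N, and N is the union of a continuous elementary chain ⟨M_i : i < τ⟩ with M_i ∈ M_{i+1}.

**2.1 Fact.** Let 𝔞 be progressive, and put J_{≤ζ}[𝔞] = {𝔟 ⊆ 𝔞 : max pcf 𝔟 ≤ ζ}.

1) Any ζ members of ∏𝔞 have a strict upper bound modulo J_{≤ζ}[𝔞]. If 𝔟 ⊆ pcf 𝔞 and |𝔟| < min 𝔞, then pcf 𝔟 ⊆ pcf 𝔞. [AM, §3]

2) Let |𝔞| ≤ Θ, and let min 𝔞 and the regular cardinal ψ exceed Θ^{+ω}. Let J be a proper ideal on 𝔞 such that ∏𝔞/J is ψ⁺-directed. Then there are regular r(ξ) ∈ (Θ⁺⁺, ξ), for ξ ∈ 𝔞, with tcf ∏_{ξ∈𝔞} r(ξ)/J = ψ. These are the cofinalities of the values of an exact upper bound. [AM, §2]

3) Let T be a finite set of uncountable regular cardinals in (|𝔞|, min 𝔞). There is an array of functions f^{𝔞,ξ}_α ∈ ∏𝔞, for ξ ∈ pcf 𝔞 and α < ξ, such that:

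 (a) if cf α ∈ T, then f^{𝔞,ξ}_α is the pointwise supremum of {f^{𝔞,ξ}_β : β ∈ C} for some club C of α;

 (b) if τ ∈ T and N is τ-presentable and contains 𝔞 and the array, then Ch_N↾𝔞 is the pointwise maximum of finitely many functions f^{𝔞,ξ}_{Ch_N(ξ)} with ξ ∈ N ∩ pcf 𝔞.

These are the minimally obedient sequences of [AM, §5]. There T is a singleton; the same recursion takes the minimal club supremum at each cofinality in T.

4) If ℵ₀ < σ = cf σ ≤ θ < ρ, then

  cov(ρ, θ⁺, θ⁺, σ) = ρ + sup{pp_{Γ(θ⁺,σ)}(ν) : θ < ν ≤ ρ, σ ≤ cf ν ≤ θ}.

See [Sh:g, II, 5.4] or [Ei2].

5) Let Γ = Γ(θ⁺, ℵ₁), and let ν′ < ν be cardinals above θ with cofinalities in [ℵ₁, θ]. If ν ≤ pp_Γ(ν′), then pp_Γ(ν) ≤ pp_Γ(ν′). [Sh:g, II, 2.3]

**2.2 Notation.** Until 2.6, Θ is a singular cardinal and R is the class of regular cardinals above Θ⁺⁺. Gothic letters denote subsets of R of size ≤ Θ.

The following is a variant of the transitive generators of [Sh:430, §6].

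**2.3 Claim.** *Let 𝒳 be a family of at most Θ sets 𝔵. A* labelling *e assigns to each 𝔵 ∈ 𝒳 a function e_𝔵 : 𝔵 → pcf 𝔵 with finite range. Its* cells *are the pairs (𝔵, ξ) with ξ ∈ ran e_𝔵. Such a cell has* label *ξ and* content *e_𝔵⁻¹{ξ}. For a set B of cells, let 𝔩(B) be the set of their labels and 𝔡(B) the union of their contents.*

*Suppose ℬ assigns to each labelling e a family ℬ(e) of at most Θ sets of cells of e. Then for some e,*

  *max pcf 𝔡(B) ≤ max pcf 𝔩(B) for all B ∈ ℬ(e).*

*Proof.* Fix arrays as in 2.1(3) for the members of 𝒳, with T = {Θ⁺, Θ⁺⁺}. Take a continuous elementary chain ⟨N_j : j < Θ⁺⁺⟩ of models of size Θ⁺ with N_j ∈ N_{j+1}. Let N₀ include Θ⁺+1 and contain 𝒳, ℬ and the arrays. The union N is Θ⁺⁺-presentable, and N_j is Θ⁺-presentable when cf j = Θ⁺.

Let χ ∈ 𝔵 ∈ 𝒳 and ξ ∈ N ∩ pcf 𝔵. We claim:

(∗) if f^{𝔵,ξ}_{Ch_N(ξ)}(χ) < Ch_N(χ), then the same inequality holds with N_j in place of N, for a club of j.

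Indeed, take C as in 2.1(3)(a) for α = Ch_N(ξ). For a club of j we have Ch_{N_j}(ξ) ∈ C, so the left side for N_j is at most the left side for N. The latter is below Ch_{N_j}(χ) for all large j.

By diagonal intersection choose j of cofinality Θ⁺ which lies in these clubs for all triples (𝔵, ξ, χ) ∈ N_j. By 2.1(3)(b) there is a labelling e such that

  ξ = e_𝔵(χ) ⇒ ξ ∈ N_j and f^{𝔵,ξ}_{Ch_{N_j}(ξ)}(χ) = Ch_{N_j}(χ).

Since N_j ∈ N, we can take e ∈ N. By (∗),

(∗∗) ξ = e_𝔵(χ) ⇒ Ch_N(χ) ≤ f^{𝔵,ξ}_{Ch_N(ξ)}(χ).

Let B ∈ ℬ(e). Then B, 𝔩 = 𝔩(B) and 𝔡 = 𝔡(B) belong to N. Take an array for 𝔩 in N, and let F ∈ N be the set of finite maxima of its functions. Then |F| ≤ max pcf 𝔩 and Ch_N↾𝔩 ∈ F. For u ∈ F define G_u ∈ ∏𝔡 by

  G_u(χ) = sup{f^{𝔵,ξ}_{u(ξ)}(χ) : (𝔵, ξ) ∈ B, χ ∈ 𝔵}.

By (∗∗), every member of N ∩ ∏𝔡 is below G_u for u = Ch_N↾𝔩. By elementarity {G_u : u ∈ F} is cofinal in ∏𝔡. So max pcf 𝔡 ≤ |F|. □

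The next claim is the main step. Descending through the representations given by 2.1(2) is the method of [Sh:460, §2] and [Sh:513, §1]. Here maximal almost disjoint families replace the cardinality and partition hypotheses used there.

**2.4 Claim.** *Let ζ > Θ be a cardinal, and call 𝔞* small *if max pcf 𝔞 ≤ ζ. Assume:*

*(a) if ξ ∈ R and ξ ≤ ζ, then every 𝔞 ⊆ ξ is a union of fewer than Θ sets with max pcf below ξ;*

*(b) 𝔠 ⊆ ζ+1 is not a union of fewer than Θ small sets;*

*(c) 𝔞₀ ⊆ ζ+1, and J is a proper (cf Θ)⁺-complete ideal on 𝔞₀ containing all small subsets of 𝔞₀.*

*Then for some τ < Θ there are Θ partial functions from 𝔞₀ to τ, with domains not in J, any two of which agree only on a set in J.*

*Proof.* Call such functions *almost disjoint*. Suppose that every almost disjoint family with values in a set of size < Θ has size < Θ. Fix infinite cardinals ⟨τ_j : j < cf Θ⟩ increasing to Θ.

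Call the members of R below Θ^{+ω} *low*. There are countably many of them, so we may assume that 𝔠 has no low members.

**Step 1. The trees.** By induction on n we define sets 𝔞_n ⊆ ζ+1, and cardinals ξ(i, s) ∈ 𝔞_n for i ∈ 𝔞₀ and certain s ∈ ⁿΘ. Put ξ(i, ⟨⟩) = i.

Given 𝔞_n, let 𝔞′_n be the set of its members which are not low. For each ψ ∈ 𝔠 choose rⁿ_ψ : 𝔞′_n → R with rⁿ_ψ(ξ) < ξ such that

(∗)₁ if 𝔟 ⊆ 𝔞′_n is not small, then ψ ∈ pcf(rⁿ_ψ[𝔟]).

If 𝔞′_n is small, any choice works. Otherwise apply 2.1(1),(2) to J_{≤ζ}[𝔞′_n]. A set 𝔟 which is not small belongs to an ultrafilter disjoint from this ideal, and the image of that ultrafilter under rⁿ_ψ witnesses (∗)₁.

For ξ ∈ 𝔞′_n call {rⁿ_ψ(ξ) : ψ ∈ 𝔠} the *column of ξ*. By (a), split it into fewer than Θ sets with max pcf below ξ. Let 𝒳 consist of all these sets, for all ξ ∈ 𝔞′_n.

A labelling e of 𝒳 determines the following objects, all choices being made by a fixed well-order.

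- The cells coming from the column of ξ are listed in length tⁿ(ξ) < Θ. Their labels lie in R ∩ ξ. The set of all labels is 𝔞_{n+1}.
- If s ∈ ⁿΘ, ξ = ξ(i, s) is defined and not low, and m < tⁿ(ξ), then cell(i, s⌢⟨m⟩) is the m-th cell of the column of ξ. Its label is ξ(i, s⌢⟨m⟩).
- An *(n, j)-function* is a map h : A → ⁿ⁺¹τ_j with A ⊆ 𝔞₀ and A ∉ J, such that ξ(i, h(i)) is defined for all i ∈ A and {ξ(i, h(i)) : i ∈ A} is small.
- ℋ_{n,j} is a maximal almost disjoint family of (n, j)-functions. By our supposition it has size < Θ.

Apply 2.3 with ℬ(e) consisting of the sets {cell(i, h(i)) : i ∈ dom h}, for h ∈ ⋃_j ℋ_{n,j}. Use the labelling which it provides. Then:

(∗)₂ for h ∈ ℋ_{n,j}, the union 𝔡_h of the contents of cell(i, h(i)), for i ∈ dom h, is small.

This completes stage n.

**Step 2. Choosing members of 𝔠.** For each j, the family ℋ_j = ⋃_n ℋ_{n,j} is almost disjoint, and its values are finite sequences from τ_j. So |ℋ_j| < Θ. By (∗)₂ and 2.1(1), each set 𝔠 ∩ pcf 𝔡_h is small. By (b) we can choose

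  ψ_j ∈ 𝔠 ∖ ⋃{pcf 𝔡_h : h ∈ ℋ_j}.

**Step 3. The descent.** For each i ∈ 𝔞₀ define sequences sⁱ_n ∈ ⁿΘ, beginning with sⁱ₀ = ⟨⟩. If ξ = ξ(i, sⁱ_n) is low, stop. Otherwise let j = jⁱ_n be least such that sⁱ_n ∈ ⁿτ_j and tⁿ(ξ) ≤ τ_j. Let m be the index of the cell of the column of ξ whose content contains rⁿ_{ψ_j}(ξ). Put sⁱ_{n+1} = sⁱ_n⌢⟨m⟩, which belongs to ⁿ⁺¹τ_j.

The cardinals ξ(i, sⁱ_n) decrease, so the process stops at some stage kⁱ. By the completeness of J there is A ∉ J on which the following are constant: kⁱ = k, the sequence ⟨jⁱ_n : n < k⟩ = ⟨j_n : n < k⟩, and the low cardinal ξ(i, sⁱ_k).

Consider the ℓ ≤ k for which there is A′ ⊆ A with A′ ∉ J and {ξ(i, sⁱ_ℓ) : i ∈ A′} small. Then ℓ = k qualifies, and by (c) ℓ = 0 does not. Let n+1 be the least such ℓ, witnessed by A′, and put j = j_n.

The map i ↦ sⁱ_{n+1} on A′ is an (n, j)-function. By maximality it agrees with some h ∈ ℋ_{n,j} on a set A″ ⊆ A′ with A″ ∉ J. By the minimality of n+1, the set

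  𝔟 = {ξ(i, sⁱ_n) : i ∈ A″} ⊆ 𝔞′_n

is not small. By the definition of sⁱ_{n+1} we have rⁿ_{ψ_j}[𝔟] ⊆ 𝔡_h. So (∗)₁ gives ψ_j ∈ pcf 𝔡_h, contrary to Step 2. □

Assumption (a) will come from the following standard computation.

**2.5 Claim.** *Let ℵ₀ ≤ τ < Θ < ρ, and let ρ^[σ] ≤ ρ for all regular σ ∈ (τ, Θ). Then every 𝔞 ⊆ ρ+1 is a union of at most τ + cf Θ sets with max pcf at most ρ.*

*Proof.* By induction on the cardinals σ ∈ [τ, Θ) we find 𝒬_σ ⊆ [ρ]^{≤σ} of size ≤ ρ such that every member of [ρ]^{≤σ} is covered by τ members of 𝒬_σ. For σ = τ take the singletons.

For σ > τ there is a family {P_α : α < ρ} ⊆ [ρ]^{≤σ} such that every member of [ρ]^{≤σ} is covered by fewer than σ of its members. If σ is regular this is the hypothesis. If σ is singular, take the union of the earlier families. Let 𝒬_σ consist of the sets ⋃_{α∈Q} P_α with Q in an earlier family. Covering the set of indices α shows that 𝒬_σ works.

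Since 𝔞 is a union of cf Θ sets of size < Θ, we may assume |𝔞| ≤ σ for some σ ∈ [τ, Θ). Let g ∈ ∏𝔞 strictly bound, modulo J_{≤ρ}[𝔞], the functions ξ ↦ sup(Q ∩ ξ) for Q ∈ 𝒬_σ. Each set {ξ ∈ 𝔞 : g(ξ) ∈ Q} is in J_{≤ρ}[𝔞], and τ of these sets cover 𝔞. □

**2.6 Theorem.** *Let θ be regular and ℵ₀ < θ < λ. Assume that no singular ν ≤ λ of cofinality > θ is λ-exceptional. Then either λ^[σ] ≤ λ for some regular σ ∈ (θ, λ), or Hash_λ(λ, θ) holds.*

*Proof.* Suppose both fail. Let Θ ≤ λ be the least cardinal for which Hash_λ(Θ, θ) fails. Clearly Θ > θ. If cf Θ > θ, every set of size θ is bounded in Θ, and the union of the families for the ordinals below Θ would serve. So cf Θ ≤ θ, and Θ is singular.

Let σ ∈ (θ, Θ) be regular, J a proper σ-complete ideal on a set I of σ ordinals, and τ < Θ. Suppose h_α, for α < Θ, are partial functions from I to τ with domains not in J, any two agreeing only on a set in J. We claim:

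(∗) not all h_α are total, and J has no base of size ≤ λ.

For X ∈ [Θ]^{≤θ}, let Z_X ∈ J be the set of points where two of the functions h_α, α ∈ X, agree. If all h_α are total, the map α ↦ h_α(i) is one-to-one on X for any i ∉ Z_X.

If J has a base of size ≤ λ, then for Z in the base define

  g_Z(α) = (i, h_α(i)), where i = min(dom h_α ∖ Z).

This map is one-to-one on X whenever Z ⊇ Z_X.

In both cases we have at most λ maps from Θ into a set of size σ + τ < Θ, and each X is mapped injectively by one of them. Composing them with a witness to Hash_λ(σ + τ, θ) contradicts the choice of Θ. This proves (∗).

Let ζ ∈ [Θ, λ] be the least cardinal for which

  Σ = {σ ∈ (θ, Θ) : σ is regular and ζ^[σ] > ζ}

is unbounded in Θ. It exists because λ qualifies. We verify the assumptions of 2.4.

Let σ ∈ Σ. By 2.1(4) there is ν ∈ (σ, ζ] of cofinality σ with pp_{Γ(σ⁺,σ)}(ν) > ζ. As ν is not λ-exceptional, there is a representation (𝔠_σ, J_σ) at ν, of true cofinality > ζ, such that J_σ has a base of size ≤ λ.

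A scale for it gives Θ total functions into ν, any two agreeing only on a set in J_σ. So ν ≥ Θ by (∗). Since cf ν > θ ≥ cf Θ, in fact ν > Θ. After removing a bounded part we have 𝔠_σ ⊆ R. Any subset of 𝔠_σ outside J_σ has the true cofinality of ∏𝔠_σ/J_σ in its pcf, so all small subsets of 𝔠_σ are in J_σ.

Therefore any one of the pairs (𝔠_σ, J_σ) satisfies 2.4(c). Also 𝔠_σ is not a union of fewer than σ small sets, so 𝔠 = ⋃_{σ∈Σ} 𝔠_σ satisfies 2.4(b).

For 2.4(a), let ξ ∈ R, ξ ≤ ζ and ∅ ≠ 𝔞 ⊆ ξ. Then ρ = sup 𝔞 satisfies Θ < ρ < ξ. By the minimality of ζ, Claim 2.5 applies to ρ.

Now the conclusion of 2.4 contradicts (∗). □

**2.7 Conclusion.** *The Main Theorem holds under (A).*

*Proof.* Let θ = (κ + μ)^{+3}, which is below the singular cardinal λ. By 2.6 and 1.2, Pr(λ, σ) holds for some regular σ ∈ [θ, λ). Apply 1.5. □

## §3 Non-existence of universals when countable sets are covered

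Here we use the first failure of covering to code λ into the cardinals below that failure. The code is Shelah's free family ([Sh:g, II, §1]; see also [Sh:898, §3]), whose construction we recall.

**3.1 Claim.** *Let 𝔞 be a set of regular cardinals above θ, and J a proper ideal on 𝔞 such that ∏𝔞/J is λ⁺-directed. There are f_α ∈ ∏𝔞, for α < λ, with the following property. For each X ∈ [λ]^{≤θ} there are s_α ∈ J, for α ∈ X, such that*

  *f_α(ξ) < f_β(ξ) whenever α < β are in X and ξ ∉ s_α ∪ s_β.*

*Proof.* For each limit δ ≤ λ of cofinality ≤ θ, fix a club C_δ ⊆ δ of order type cf δ with 0 ∈ C_δ. Choose f_β strictly above, modulo J, all earlier f_α and all the functions sup{f_α : α ∈ C_δ ∩ β}. There are at most λ requirements.

We prove the property for X ⊆ δ by induction on δ ≤ λ. If δ = β+1, add {ξ : f_α(ξ) ≥ f_β(ξ)} to each earlier s_α, and put s_β = ∅. If cf δ > θ, then X is bounded in δ.

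Otherwise, apply the induction hypothesis to X ∩ [γ, γ′) for each pair of consecutive members γ < γ′ of C_δ. For α in this set, add to s_α all ξ such that

  f_α(ξ) ≥ f_γ′(ξ) or f_α(ξ) < sup{f_ε(ξ) : ε ∈ C_δ, ε ≤ α}.

These ξ form a set in J. If β ∈ X lies in a later interval and ξ ∉ s_α ∪ s_β, then f_α(ξ) < f_γ′(ξ) ≤ f_β(ξ). □

**3.2 Claim.** *The Main Theorem holds under (B).*

*Proof.* Let θ_n = (κ + μ)^{+(n+3)}. By 1.5 it suffices to prove Pr(λ, θ_n) for some n. By 1.2 we may assume cov(λ, θ_n⁺, θ_n⁺, ℵ₁) > λ for all n.

By 2.1(4) there is then a least ν_n ∈ (θ_n, λ] such that

  ℵ₁ ≤ cf ν_n ≤ θ_n and pp_{Γ(θ_n⁺,ℵ₁)}(ν_n) > λ.

Being a limit cardinal, ν_n exceeds θ_{n+1}. So ν_{n+1} ≤ ν_n. Choose n with ν_{n+1} = ν_n, call this cardinal ν, and put θ = θ_{n+1}.

We first show:

(∗) for each regular ξ ∈ (θ, ν), the family [ξ]^{≤θ} has a cofinal subfamily of size ≤ λ.

By 2.1(5) and the minimality of ν_{n+1}, we have pp_{Γ(θ⁺,ℵ₁)}(ν′) < ν whenever ν′ ∈ (θ, ν) has cofinality in [ℵ₁, θ]. So by 2.1(4) there are Q_β ∈ [ξ]^{≤θ}, for β < ν, such that each member of [ξ]^{≤θ} is covered by countably many of them.

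Countable subsets of ν are bounded. So (B) gives a family 𝒰 ⊆ [ν]^{≤κ} of size ≤ λ such that each countable subset of ν is included in a member of 𝒰. The sets ⋃_{β∈u} Q_β, for u ∈ 𝒰, witness (∗).

Since ν = ν_n, there are a set 𝔞 of fewer than θ regular cardinals in (θ, ν) and a proper ℵ₁-complete ideal J on 𝔞 such that ∏𝔞/J is λ⁺-directed. Take ⟨f_α : α < λ⟩ from 3.1. For each ξ ∈ 𝔞 and each Q in the family given by (∗), choose π_Q : ξ → θ which is one-to-one on Q. Let ℋ consist of the maps α ↦ π_Q(f_α(ξ)). Then |ℋ| ≤ λ.

Let a_δ, for δ < θ, be countable subsets of λ. Apply 3.1 to their union. By the completeness of J choose ξ_δ ∈ 𝔞 ∖ ⋃_{α∈a_δ} s_α. For each ξ ∈ 𝔞, the map α ↦ f_α(ξ) is one-to-one on ⋃{a_δ : ξ_δ = ξ}, and its image there lies in some Q. So a member of ℋ is one-to-one on this union. As |𝔞| < θ, this proves Pr(λ, θ). □

**3.3 Conclusion.** *Let λ be an infinite cardinal which is not the successor of a singular cardinal of cofinality ℵ₀. If λ is singular, assume (A) or (B). Then 𝔎^rtf_λ has a universal member if and only if χ^ℵ₀ ≤ λ for every χ < λ.*

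*Proof.* If the condition holds, then either λ = λ^ℵ₀, or λ is the sum of countably many smaller cardinals λ_n = λ_n^ℵ₀. Apply [Sh:820, 1.2].

Suppose it fails. The case λ < 2^ℵ₀ is in [Sh:622]. Otherwise the least μ with μ^ℵ₀ > λ has cofinality ℵ₀ and satisfies 2^ℵ₀ < μ < λ. Hence μ⁺ < λ. If λ is regular use [Sh:622, 1.6], and if λ is singular use the Main Theorem. □

**3.4 Concluding remarks.**

1) Case 4 is not settled here in ZFC. A universal member would require all of the following:

- λ^[σ] > λ for every regular σ ∈ (μ⁺⁺, λ);
- λ-exceptional cardinals whose cofinalities are unbounded in λ;
- the failure of (B) for every κ < λ.

We do not know whether these can hold together.

2) Claim 2.4 is a theorem of ZFC. The only use of (A) is in (∗) of 2.6, where a small base for the ideal turns partial almost disjoint functions into total ones.
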